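# The geodesic flow of a Margulis spacetime, with or without cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh proved that the non-wandering spacelike geodesic flow of a Margulis spacetime without parabolics is metric Anosov. We prove a contraction theorem for all finitely generated Margulis spacetimes which contains his. We determine the non-wandering set when there are parabolics, and show that closed geodesics are then dense in the spacetime. With or without parabolics, we prove exponential mixing and a prime geodesic theorem with a power saving.

## 1. Introduction

Let $E$ be Minkowski 3-space. Let $\Gamma<\mathrm{SO}^0(2,1)\ltimes\mathbb R^3$ be a finitely generated non-abelian free group acting properly on $E$, and put $M=\Gamma\backslash E$. The linear part $\Gamma\to\Gamma_0$ is faithful and discrete [FG]. Let $\Sigma=\Gamma_0\backslash\mathbb H^2$, and let $\Lambda$ be the limit set. Every non-compact complete orientable hyperbolic surface of finite type and negative Euler characteristic occurs [Dr]. An element of $\Gamma$ is *hyperbolic* or *parabolic* if its linear part is.

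Let $\Phi_t$ be the geodesic flow on the bundle $UM$ of unit spacelike vectors. Its closed orbits correspond to primitive hyperbolic conjugacy classes. Their lengths are given by the Margulis invariants $\alpha(\gamma)$, which all have the same sign by the opposite sign lemma [M]. We orient $E$ so that $\alpha>0$.

For a unit spacelike vector $v$, the orientation distinguishes the two null lines $v^\pm\subset v^\perp$. Ghosh's leaves are the affine planes
$$\mathcal L^\pm(q,v)=(q+v^\pm)\times(v+v^\pm).$$
The flow maps leaves affinely to leaves. Let $\mathcal N\subset UM$ be the non-wandering set.

### Previous results

Suppose that $\Gamma$ has no parabolics.

- Goldman and Labourie [GL], building on [GLM], proved that $\mathcal N$ is compact, is the closure of the closed orbits, and is orbit equivalent to the non-wandering set of $\Sigma$.
- Ghosh [G1] proved that on $\mathcal N$ the leaves $\mathcal L^+$ and $\mathcal L^-$ contract exponentially in forward and backward time respectively.
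- Ghosh and Treib [GT] extended the affine Anosov property to proper actions in $\mathrm{SO}^0(n+1,n)\ltimes\mathbb R^{2n+1}$ with Anosov linear part.
- Ghosh [G2, G3] developed the thermodynamic formalism. In particular, closed geodesics have a finite positive exponential growth rate.

With parabolics, the opposite sign lemma [CD], tameness [CDG] and stability of properness [Ch] are known. Exponential mixing is known for other flows, including certain Axiom A flows [St], the flows of irreducible projective Anosov groups [DMS], and geodesic flows of cusped hyperbolic manifolds [LP].

### New results

Parabolics are allowed throughout. Fix any Riemannian metric on $UM$.

**Theorem A.** For every compact $K\subset UM$ there are $C,c>0$ such that, if $t\ge0$ and $v,\Phi_tv\in K$, then
$$\|D\Phi_t|_{T_v\mathcal L^+}\|\le C\exp\big(-c\,\mathrm{Leb}\{s\in[0,t]:\Phi_sv\in K\}\big).$$
The same holds for $\mathcal L^-$ in backward time.

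Ghosh's contraction theorem is the case without parabolics and with $K=\mathcal N$.

**Theorem B.** Closed orbits are dense in $\mathcal N$, and $\Phi$ is topologically mixing on $\mathcal N$. If $\Gamma$ contains a parabolic, then:

1. $\mathcal N$ is the image of $E\times\{v: v^+,v^-\in\Lambda\}$. Hence closed geodesics are dense in $M$, and $\mathcal N=UM$ if $\Sigma$ has finite area.
2. $\mathcal L^+$ is not uniformly contracted on $\mathcal N$, for any distance that is locally bi-Lipschitz to a Riemannian one.

So the uniform contraction of [G1] holds exactly when there are no parabolics.

**Theorem C.** Let $\mathcal O_T$ be the set of closed orbits of length at most $T$. There are $h,\kappa>0$ and a flow-invariant probability measure $\mathsf m$ with support $\mathcal N$ such that:

1. $\#\mathcal O_T=\mathrm{li}(e^{hT})+O(e^{(h-\kappa)T})$.
2. The average over $\mathcal O_T$ of the normalized length measures converges weakly to $\mathsf m$.
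3. For $C^1$ functions $F_1,F_2$ supported in a compact set $K$, and $t\ge0$,
$$\Big|\int F_1\cdot F_2\circ\Phi_t\,d\mathsf m-\int F_1\,d\mathsf m\int F_2\,d\mathsf m\Big|\le C_Ke^{-\kappa t}\|F_1\|_{C^1}\|F_2\|_{C^1}.$$

To my knowledge, all three theorems are new when there are parabolics, and C(1) and C(3) are new also when there are none. We treat only dimension three.

There are two obstacles. With cusps, the affine limit map is unbounded on every open set, so the usual codings lose bounded distortion. We repair this with Kesten's decomposition of paths into irreducible bridges [K]. Also, the flow acts on the leaves by Jordan blocks. We show that this shear supplies the non-integrability needed for Dolgopyat's method [Do].

Below, $C,c>0$ and $\theta,\vartheta\in(0,1)$ are constants that may change from line to line. The shift is $\sigma$, and $S_n$ denotes a Birkhoff sum.

## 2. Dual numbers and Theorem A

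Let $\mathbb D=\mathbb R[\varepsilon]/(\varepsilon^2)$. We call $x$ and $\xi$ the real and dual parts of $x+\varepsilon\xi$. Smooth functions extend to $\mathbb D$ by $f(x+\varepsilon\xi)=f(x)+\varepsilon\xi f'(x)$.

Identify $E$ with $\mathfrak{sl}_2(\mathbb R)$, with $\langle Y,Y'\rangle=2\operatorname{tr}YY'$. Our affine group is then $G=\mathrm{SL}_2(\mathbb D)/\pm1$, where $g=(1+\varepsilon\mathsf u(g))g_0$ acts by $Y\mapsto \mathrm{Ad}(g_0)Y+\mathsf u(g)$.

For $\lambda\in\mathbb D$ let $a_\lambda=\mathrm{diag}(e^{\lambda/2},e^{-\lambda/2})$. A hyperbolic $\gamma$ is conjugate to $a_{\ell(\gamma)+\varepsilon\alpha(\gamma)}$, where $\ell(\gamma)>0$ is its length on $\Sigma$. This is the Goldman–Margulis description of $\alpha$ as a derivative of length [GM].

Put $\nu_0=\mathrm{diag}(\frac12,-\frac12)$. The stabilizer of $(0,\nu_0)$ is $A=\{a_\ell:\ell\in\mathbb R\}$, so $UE=G/A$. The flow is right multiplication by $a_{\varepsilon t}$. The leaf $\mathcal L^+(gA)$ is $\{g\,n_\zeta A:\zeta\in\mathbb D\}$, where $n_\zeta=\left(\begin{smallmatrix}1&\zeta\\0&1\end{smallmatrix}\right)$. The flip $v\mapsto-v$ reverses time and exchanges $\mathcal L^\pm$.

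Parametrize the projective line over $\mathbb D$ by $z\in\mathbb D/\pi\mathbb Z$, using $e(z)=(\cos z,\sin z)$. Define a $\mathbb D$-valued cocycle $B$ by $g\,e(z)=\pm e^{B(g,z)/2}e(gz)$. Its real part at $z=x+\varepsilon\xi$ is $-\log g_0'(x)$. We have
$$\sin(gz-gw)=\pm e^{-(B(g,z)+B(g,w))/2}\sin(z-w),\tag{1}$$
$$g(x+\varepsilon\xi)=g_0x+\varepsilon\big(g_0'(x)\xi+b_g(x)\big),\qquad b_g\text{ smooth}.\tag{2}$$
At the attracting fixed point $z_\gamma$ of a hyperbolic element, $B(\gamma,z_\gamma)=\ell(\gamma)+\varepsilon\alpha(\gamma)$.

Call $w,z$ *transverse* if their real parts differ. Send $gA$ to $(w,z,t)$, where $w=g\cdot\frac\pi2$, $z=g\cdot0$, and $t$ is the dual part of $B(g,0)$. This identifies $UE$ with $\{\text{transverse pairs}\}\times\mathbb R$. The flow translates $t$, and
$$g(w,z,t)=\big(gw,\ gz,\ t+\text{dual part of }B(g,z)\big).\tag{3}$$

Finally, let $p\in\Gamma$ be parabolic, with $\operatorname{tr}p_0=2$. The image of $\mathrm{Ad}(p_0)-1$ is $(p_0-1)^\perp$. Since $p$ has no fixed point in $E$,
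$$\langle\mathsf u(p),p_0-1\rangle\ne0.\tag{4}$$

**Lemma 1.** For hyperbolic $\gamma\in\Gamma$, $\alpha(\gamma)\le Ce^{\ell(\gamma)}$.

*Proof.* Choose a smooth equivariant map $s:\mathbb H^2\to E$ which, in the standard coordinate $x+iy$ of each cusp, depends only on $x$. This is possible because $E$ is contractible. Then $\alpha(\gamma)$ is the integral of $\langle ds(\dot c),\nu\rangle$ along the closed geodesic $c$ of $\Sigma$, where $\nu$ is the unit spacelike vector dual to $c$.

In a cusp we may take $0\le x\le1$, and both factors are then $O(y)$. So there is a compact $\Sigma_0\subset\Sigma$, met by every closed geodesic, such that the integrand is $O(e^{2\operatorname{dist}(c(t),\Sigma_0)})$. Starting in $\Sigma_0$ gives $\alpha\le C\int_0^\ell e^{2\min(t,\ell-t)}dt\le Ce^\ell$. ∎

**Lemma 2.** Let $\hat K\subset G$ be compact, and consider elements $k\,a_{\ell+\varepsilon t}\,k'^{-1}\in\Gamma$ with $k,k'\in\hat K$. Along sequences of such elements, $\ell\to+\infty$ if and only if $t\to+\infty$. If $\max(\ell,t)$ is large enough, some hyperbolic $\gamma'\in\Gamma$ satisfies $|\ell(\gamma')-\ell|\le C$ and $t/2\le\alpha(\gamma')\le2t$.

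*Proof.* Take a sequence $\gamma_n=k_na_{\lambda_n}k_n'^{-1}$ with $\lambda_n=\ell_n+\varepsilon t_n$ and $\max(\ell_n,t_n)\to\infty$. It suffices to prove the conclusions along a subsequence, so assume $k_n\to k$ and $k_n'\to k'$. Properness gives $|t_n|\to\infty$, and discreteness of the linear part gives $|\ell_n|\to\infty$.

Suppose $\ell_n\to+\infty$. Since $\Gamma_0$ fixes no boundary point, there is $g\in\Gamma$ such that the upper left entry of $k'^{-1}gk$ has non-zero real part. With $m=k_n'^{-1}gk_n$,
$$\operatorname{tr}(g\gamma_n)=m_{11}e^{\lambda_n/2}\big(1+m_{22}m_{11}^{-1}e^{-\lambda_n}\big).$$
This equals $\pm2\cosh\frac12(\ell(g\gamma_n)+\varepsilon\alpha(g\gamma_n))$. Taking logarithms gives
$$\ell(g\gamma_n)=\ell_n+O(1),\qquad \alpha(g\gamma_n)=(1+o(1))t_n.$$
As $\alpha>0$, we get $t_n\to+\infty$, and all the conclusions hold. If instead $\ell_n\to-\infty$, the same argument for $\gamma_n^{-1}$ gives $t_n\to-\infty$, a contradiction. ∎

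**Proof of Theorem A.** Choose a compact $\hat K\subset G$ projecting onto $K$. By Lemmas 1 and 2 there is $T_0$ such that, in Lemma 2, $t\ge T_0$ implies $\ell\ge1$ and $t\le Ce^\ell$.

We may assume $t\ge T_0$. Let $\tau$ be the time spent in $K$. Choose greedily times $0=s_0<\dots<s_m=t$ with $\Phi_{s_i}v\in K$, gaps $t_i=s_i-s_{i-1}\ge T_0$, and $m\ge\tau/T_0-1$.

Write $\Phi_{s_i}v=\Gamma k_iA$ with $k_i\in\hat K$. Then $\Gamma k_{i-1}a_{\ell_i+\varepsilon t_i}=\Gamma k_i$, where $\ell_i\ge1$ and $t_i\le Ce^{\ell_i}$. With $\ell=\sum\ell_i$,
$$\Phi_t(\Gamma k_0n_\zeta A)=\Gamma k_mn_{\zeta'}A,\qquad\zeta'=e^{-\ell}(1-\varepsilon t)\zeta.\tag{5}$$
This linear map has norm at most $(1+t)e^{-\ell}\le C\sum_ie^{\ell_i-\ell}\le Cme^{1-m}$. ∎

## 3. Words and uniform positivity

Cut $\Sigma$ into a disc along disjoint proper geodesic arcs, with distinct endpoints in the funnels. This gives a symmetric free generating set $S$, with $|S|\ge4$, and closed arcs $I_s\subset\mathbb R/\pi\mathbb Z$ with disjoint interiors. The generator $s$ maps the closure of the complement of $I_{s^{-1}}$ onto $I_s$. An endpoint of $I_s$ is either a parabolic point shared with one other arc, or lies outside $\Lambda$ and in no other arc.

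For a reduced word put $I_{s_1\cdots s_n}=s_1\cdots s_{n-1}I_{s_n}$. Let $\Omega$ be the compact space of bi-infinite reduced words. For $\omega\in\Omega$ put
$$\gamma_n=\omega_1\cdots\omega_n,\qquad \{x(\omega)\}=\bigcap_nI_{\gamma_n},\qquad y(\omega)=x(\omega^*),\qquad\omega_i^*=\omega_{1-i}^{-1}.$$
The map $x$ is continuous, and is at most two-to-one on one-sided words.

Let $\Pi=\{\omega:x(\omega)=y(\omega)\}$. For $\omega\in\Pi$, the point $x(\omega)$ is a common endpoint of $I_{\omega_1}$ and $I_{\omega_0^{-1}}$, and $\omega$ is the cutting sequence of the fan of tiles around this parabolic vertex. So $\Pi$ is finite and consists of the periodic sequences whose period is parabolic. Call a word *cuspidal* if it occurs in an element of $\Pi$. We use two facts.

- A cuspidal word of length at least 2 has exactly one cuspidal one-letter extension on each side. Indeed, two arcs share at most one endpoint, so two consecutive letters determine the fan.
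- If $u=s_1\cdots s_n$ is not cuspidal and $n\ge2$, then $I_u\subset\operatorname{int}I_{s_1}$. Indeed, a common endpoint would be a vertex of all the tiles crossed by $u$.

Fix $R\ge3$. Position $i$ of $\omega$ is *deep* if $\omega_{i-R+1}\cdots\omega_{i+R}$ is cuspidal, and *shallow* otherwise. Write $x_n=x(\sigma^n\omega)$. Derivatives below are those of linear parts.

**Lemma 3.** If $m$ of the positions $1,\dots,n$ are shallow, then $\gamma_n'(x_n)\le C\theta^m$, with constants depending on $R$.

*Proof.* For each $s$ choose a basis of $\mathbb R^2$ of determinant 1 spanning a cone over $I_s$. In these bases, $s:I_t\to I_s$ is a non-negative matrix $Q_{st}$ of determinant 1, and $\gamma_n$ is $Q_{\omega_1\omega_2}\cdots Q_{\omega_n\omega_{n+1}}$.

The $\Gamma_0$-orbits of the basis vectors stay away from 0, because a small horoball at a parabolic or ordinary point contains no orbit point. So every such product $Q$ satisfies $|Qf|\ge c|f|$ for non-negative vectors $f$.

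Our product contains $m'\ge m/(2R)-1$ disjoint blocks of $2R-1$ factors with strictly positive product. The product of the two diagonal entries is supermultiplicative on non-negative matrices. It is at least 1 for every factor, and at least some $\lambda>1$ for every such block.

If $m'\ge1$, write the whole product as $Q'Q^+Q''$, where $Q^+$ is the last block. For a non-negative unit vector $f$, both coordinates of $Q^+Q''f$ are at least $c$. Hence $|Q'Q^+Q''f|\ge c\|Q'\|\ge c\lambda^{(m'-1)/2}$. Finally, $\gamma_n'(x_n)=|\gamma_ne(x_n)|^{-2}$. ∎

Whenever the series converges absolutely, define
$$z(\omega)=x(\omega)+\varepsilon\sum_{n\ge1}\gamma_{n-1}'(x_{n-1})\,b_{\omega_n}(x_n),\qquad w(\omega)=z(\omega^*).\tag{6}$$
By (2), $z(\omega)=\omega_1z(\sigma\omega)$ and $w(\omega)=\omega_1w(\sigma\omega)$.

Part (i) of the next result extends the uniform positivity of [GLM] to surfaces with cusps.

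**Proposition 4.** Let $\gamma$ be a hyperbolic cyclically reduced word of length $n$.

(i) $\alpha(\gamma)\ge cn$.

(ii) For every $\Theta$ there is $R$ such that $\alpha(\gamma)\ge\Theta n$ whenever at least $1/8$ of the positions of $\gamma^\infty$ are deep.

(iii) If $\Gamma$ has a parabolic, then $\inf_\gamma\ell(\gamma)/\alpha(\gamma)=0$.

*Proof.* For $\omega\notin\Pi$ let $\nu(\omega)\in E$ be the matrix with eigenvalues $\frac12$ and $-\frac12$ on $e(x(\omega))$ and $e(y(\omega))$. Put $\varphi(\omega)=\langle\mathsf u(\omega_1),\nu(\omega)\rangle$. The cocycle identity gives $S_n\varphi(\omega)=\langle\mathsf u(\gamma_n),\nu(\omega)\rangle$.

Let $d$ be a common period of the elements of $\Pi$ (take $d=1$ if $\Pi$ is empty), and put $\bar\varphi=S_d\varphi/d$. Then $\bar\varphi-\varphi$ is a continuous coboundary on $\Omega\setminus\Pi$, and $\alpha(\gamma)=S_n\bar\varphi(\gamma^\infty)$.

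*Step 1: $\bar\varphi\to+\infty$ at each $\varpi\in\Pi$.* Let $p=\varpi_1\cdots\varpi_d$. We have
$$\nu(\omega)f=\frac{\det(f,e(y))\,e(x)+\det(f,e(x))\,e(y)}{2\sin(y-x)}.$$
As $\omega\to\varpi$, the points $x$ and $y$ approach the fixed point of $p$ from fixed opposite sides. The numerator tends to a non-zero multiple of $(p_0-1)f$. By (4), $\bar\varphi$ tends either to $+\infty$ or to $-\infty$.

The sign is that of Charette–Drumm [CD]; here is a direct argument. Choose a word $g$ such that $pgp$ is reduced and not cuspidal. In the Birkhoff sum for $\alpha(p^Ng)$, all but boundedly many of the $N$ copies of $p$ contribute $d\bar\varphi(\omega)$ with $\omega$ in any prescribed neighbourhood of $\varpi$. The remaining terms involve sequences containing $pgp$ near the origin. These lie in a compact subset of $\Omega\setminus\Pi$ and contribute $O(1)$.

So $\alpha(p^Ng)/N$ has the same infinite limit as $\bar\varphi$, and this limit is $+\infty$ because $\alpha>0$. Since $\ell(p^Ng)=O(N)$, part (iii) follows.

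Thus $\bar\varphi:\Omega\to(-\infty,+\infty]$ is continuous and bounded below. For large $R$ it is as large as we wish at deep positions. This proves (ii).

*Step 2: proof of (i).* The map $\mu\mapsto\int\bar\varphi\,d\mu$ is lower semicontinuous on the compact set of invariant probability measures. So it suffices to show that it is positive for every ergodic $\mu$.

Suppose $\int\bar\varphi\,d\mu\le0$. Then $\mu(\Pi)=0$ and $\bar\varphi\in L^1(\mu)$. Almost surely, shallow positions have positive frequency in both directions. By Lemma 3, $z(\omega)$ and $w(\omega)$ are defined and $\gamma_n'(x_n)\to0$.

The flow line $(w(\omega),z(\omega))$ has direction $\nu(\omega)$. Let $v(\omega)$ be the vector on it whose base point is orthogonal to $\nu(\omega)$. Taking inner products with $\nu(\omega)$ shows that
$$\gamma_nv(\sigma^n\omega)=\Phi_{S_n\varphi(\omega)}v(\omega).$$

Choose a set $\Omega_0$ of positive measure on which $v$ stays in a compact set and the transfer function between $\varphi$ and $\bar\varphi$ is bounded. For some typical $\omega\in\Omega_0$ there are infinitely many $n>0$ with $\sigma^n\omega\in\Omega_0$ and $S_n\bar\varphi(\omega)\le1$. If the integral is negative, this follows from Birkhoff's theorem. If it is zero, it follows from Atkinson's theorem that an integrable mean-zero cocycle over an ergodic system is recurrent [At].

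For these $n$, the element $\gamma_n$ has the form in Lemma 2, with $t=S_n\varphi(\omega)\le C$ and $\ell=-\log\gamma_n'(x_n)+O(1)\to+\infty$. This contradicts that lemma. ∎

By (i), $\ell(\gamma)\le C\alpha(\gamma)$. Lemma 2, applied also to inverses, then gives $|\ell|\le C(1+|t|)$ for returns to a compact set. By (5) and its analogue for $\mathcal L^-$,
$$\|D\Phi_t(v)\|\le C_Ke^{C|t|}\quad\text{whenever }v,\Phi_tv\in K.\tag{7}$$
The constant in the exponent does not depend on $K$.

## 4. Coding by bridges

### 4.1 The coding

Consider the graph whose vertices and edges are the reduced words of lengths $2R$ and $2R+1$. An edge runs from its prefix to its suffix and is labelled by its middle letter. Bi-infinite paths correspond to elements of $\Omega$, and a finite path defines an element of $\Gamma$.

A vertex is *shallow* if it is not cuspidal. An edge is *up* if both its ends are shallow, and *down* otherwise.

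Every vertex can be extended on either side, in at least two ways, so that the three outermost letters form a non-cuspidal word. So each shallow vertex has at least two incoming and two outgoing up-edges. Moreover, any shallow vertices $u,u'$ are joined by an up-path with exactly $2R+3$ edges. To see this, use a reduced word $us_1s_2s_3u'$ in which $us_1$ and $s_3u'$ are such extensions. Every intermediate window contains one of the two non-cuspidal triples.

Let $h$ be the abscissa of convergence of $\sum e^{-s\alpha(\gamma)}$, summed over closed orbits. It is finite by Proposition 4(i). It is positive because there are exponentially many closed up-paths and $\varphi$ is bounded along them.

Now fix $\Theta$ with $|S|e^{-\Theta h/2}<1$, and fix $R$ as in Proposition 4(ii). That estimate applies to every hyperbolic closed path in which at least a quarter of the edges are down.

Give each path a height function that rises by 1 on up-edges and falls by 1 on down-edges. A position is a *cut* if no earlier position is higher and no later position is lower. A *bridge* is a non-empty finite path whose two ends are cuts. It is *irreducible* if it has no other cuts. We need three observations.

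- A concatenation of bridges is a bridge, and its cuts are exactly the cuts of the pieces.
- A bridge has shallow ends. At least half the edges of each initial or final segment are up.
- In an irreducible bridge with more than one edge, or in a periodic path with no cut, at least a third of the edges are down.

The last statement is clear for a periodic path of non-positive drift. In the other cases, each half-integer level that is crossed is crossed an odd number of times. If it were crossed only once, both ends of that edge would be cuts. So it is crossed $2j+1$ times, with $j\ge1$ crossings going down.

Let $X$ and $X^+$ be the spaces of two-sided and one-sided sequences $\mathbf a=(a_i)$ of concatenable irreducible bridges. They are edge shifts of a primitive graph with finitely many vertices and countably many edges. For a finite such sequence $u$, let $|u|$ be its number of bridges, $n(u)$ its number of original edges, and $[u]\subset X^+$ its cylinder. We allow an empty sequence at each vertex.

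Periodic orbits in $X$ correspond bijectively to the closed orbits of $\Phi$ whose path has a cut. By the choice of $\Theta$, the other closed orbits satisfy
$$\sum_{\text{no cut}}e^{-h\alpha(\gamma)/2}<\infty.\tag{8}$$

### 4.2 Distortion

By Lemma 3, the series (6) converge uniformly on $X$. The point $z(\mathbf a)$ depends only on the future, and $w(\mathbf a)$ only on the past. Since position 0 is shallow, **the pairs $(w(\mathbf a),z(\mathbf a))$ lie in a compact set of transverse pairs.** This is the purpose of the bridges.

When $\mathbf a$ can follow $u$, write $B(u,z(\mathbf a))=\ell_u(\mathbf a)+\varepsilon r_u(\mathbf a)$. For transverse $z=x+\varepsilon\xi$ and $w=y+\varepsilon\eta$ put
$$\beta(z,w)=\log\sin^2(z-w)=\log\sin^2(x-y)+2\varepsilon(\xi-\eta)\cot(x-y).$$
Let $z=z(\mathbf a)$, and let $w$ come from a fixed past ending with $u$. By (1),
$$B(u,z)=\beta(z,w)-\beta(uz,uw)-B(u,w).\tag{9}$$
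Both $\beta$-terms are evaluated on our compact set, where $\beta$ is bounded and Lipschitz. So $\ell_u$ and $r_u$ have oscillation bounded independently of $u$. Moreover,
$$c\,n(u)-C\le\ell_u\le C\,n(u),\qquad c\,n(u)-C\le r_u\le C\,n(u)^2.\tag{10}$$

The lower bound for $\ell_u$ is Lemma 3, and the upper bound is clear. By (6) and Lemma 3, the dual part of $z$ is $O(n(u))$ at each intermediate position of $u$. So each letter contributes $O(n(u))$ to $r_u$. For the lower bound on $r_u$, close $u$ by an up-path $u'$ with $2R+3$ edges. Then $r_u=\alpha(uu')+O(1)$, and Proposition 4(i) applies.

For a long irreducible bridge $a$, at least a quarter of the edges of $aa'$ are down. Hence
$$r_a\ge\Theta\,n(a)-C,\qquad\sum_a\sup e^{-hr_a/2}<\infty.\tag{11}$$

For $u=a_1\cdots a_m$ define
$$D(u)=\Big(1+\sum_i\sup|r_{a_i}|\Big)\sup e^{-\ell_u},$$
with $D=1$ for empty $u$. Bounded oscillation and (10) give $\sum_i\sup|r_{a_i}|\le r_u+C|u|\le C(1+|r_u|)$. So $D(u)\asymp(1+|r_u|)e^{-\ell_u}$. They also give
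$$D(uv)\le D(u)D(v),\qquad D(u)\le C\theta^{|u|},\qquad D(uv)\ge e^{-Cn(v)}D(u).\tag{12}$$
Taking real and dual parts in (1), and then using (9), we obtain
$$\operatorname{osc}_{[u]}z\le CD(u),\qquad\operatorname{osc}_{[u]}r_v\le C\big(D(u)+D(vu)\big)\le CD(u),\tag{13}$$
uniformly in $v$. The construction is symmetric under $\omega\mapsto\omega^*$, so the last $k$ bridges of the past determine $w$ up to $O(\theta^k)$.

### 4.3 Non-integrability

**Lemma 5.** There are $c_0,C_0,N_0>0$, and at each shallow vertex two outgoing up-paths $Y_1,Y_2$ of length $N_0$, with the following property. For every large $N$, each shallow vertex has incoming up-paths $v_1,v_2$ of length $N$ such that $\Delta=r_{v_1}-r_{v_2}$ satisfies
$$c_0D(W)\le|\Delta(\mathbf a_1)-\Delta(\mathbf a_2)|\le C_0D(W)$$
whenever $W$ starts at that vertex, $D(W)\le c_0$, and $\mathbf a_i\in[WY_i]$.

*Proof.* The upper bound is (13).

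There are uncountably many infinite up-paths from each shallow vertex, and $x$ is at most two-to-one. So we can choose $Y_1,Y_2$ with $x([Y_1])$ and $x([Y_2])$ a positive distance apart. Similarly, choose two left-infinite up-paths ending at each shallow vertex, whose points $w_1,w_2$ have distinct real parts $y_1,y_2$. Let $v_1,v_2$ be their last $N$ edges.

Write $z(\mathbf a_i)=x_i+\varepsilon\xi_i$. As $D(W)\to0$ we have $n(W)\to\infty$ by (12), so $r_W\to+\infty$ by (10). Apply (1) with $g=W$. For small $D(W)$ it gives
$$|\xi_1-\xi_2|\ge e^{-\ell_W}(c\,r_W-C)\ge cD(W),\qquad|x_1-x_2|\le Ce^{-\ell_W}=o(D(W)).$$

Let $\psi(z)$ be the dual part of $\beta(z,w_1)-\beta(z,w_2)$. By (9), (12) and (13),
$$\Delta(\mathbf a_1)-\Delta(\mathbf a_2)=\psi(z(\mathbf a_1))-\psi(z(\mathbf a_2))+O(\theta^ND(W)).$$
The function $\psi$ is Lipschitz in $x$ on the relevant compact set. It is affine in $\xi$, with slope of absolute value
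$$2|\cot(x-y_1)-\cot(x-y_2)|\ge2|\sin(y_1-y_2)|>0.$$
The lower bound follows for $D(W)$ small and $N$ large. ∎

## 5. Transfer operators

Put $r(\mathbf a)=r_{a_1}(\sigma\mathbf a)$ and $\mathscr L_sf(\mathbf a)=\sum_ae^{-sr_a(\mathbf a)}f(a\mathbf a)$. Let $\mathcal B$ be the Banach algebra of functions on $X^+$ with norm
$$\|f\|=\|f\|_\infty+\sup_u\frac{\operatorname{osc}_{[u]}f}{D(u)}.$$
By (12) it embeds in a space of Hölder functions. By (11) and (13), $\mathscr L_s$ is a holomorphic family of operators on $\mathcal B$ for $\operatorname{Re}s>h/2$.

Let $Z_n(s)=\sum e^{-s\alpha(u)}$, summed over closed $u$ with $|u|=n$. The pressure $P(s)=\lim\frac1n\log Z_n(s)$ is finite, continuous and strictly decreasing for real $s>h/2$. By (8), the series $\sum Z_n(s)/n$ has abscissa $h$. So $P(h)=0$.

We use the following standard facts about summable Hölder potentials on finitely primitive countable shifts ([MU, Chapter 2] and [AD]). The limit $\rho=\lim\mathscr L_h^n1$ is an eigenfunction bounded away from $0$ and $\infty$. Set
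$$p_v(\mathbf a)=e^{-hr_v(\mathbf a)}\frac{\rho(v\mathbf a)}{\rho(\mathbf a)},\qquad\mathscr P_s^nf(\mathbf a)=\sum_{|v|=n}p_v(\mathbf a)e^{-sr_v(\mathbf a)}f(v\mathbf a).$$

- There is a shift-invariant probability measure $\mu$ with $\mathscr P_0^*\mu=\mu$ and $\mu[u]\asymp e^{-hr_u}$.
- On bounded Hölder functions, $\mathscr P_0^nf$ converges exponentially fast to $\int f\,d\mu$.
- On that space, $\mathscr P_{ib}$ has spectral radius less than 1, unless $e^{-ibr}$ is a constant times $g\circ\sigma/g$ for some Hölder $g$ with $|g|=1$.

By (11), $r$ and $n(a_1)$ have exponential tails under $\mu$. By (10), $\bar r=\int r\,d\mu>0$. By (13), $\log\rho$ and all $\log p_v$ have oscillation at most $CD(u)$ on $[u]$. Enlarging $C_0$, we get for $|b|\ge1$ and $\mathbf a,\mathbf a'\in[u]$
$$\big|p_v(\mathbf a)e^{-ibr_v(\mathbf a)}-p_v(\mathbf a')e^{-ibr_v(\mathbf a')}\big|\le C_0|b|D(u)p_v(\mathbf a).\tag{14}$$
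The same estimates give, for all real $b$,
$$\|\mathscr P_{ib}^nf\|\le C(1+|b|)\|f\|_\infty+C\theta^n\|f\|.\tag{15}$$

The next proof follows Dolgopyat's method [Do]. It uses local norms in the spirit of [DJ, TZ], and recurrence to good scales as in [TZ, LPS].

**Proposition 6.** There is $b_0$ such that $\|\mathscr P_{ib}^n\|\le C|b|^C\vartheta^n$ for all $|b|\ge b_0$ and all $n$.

*Proof.* **Constants.** Put $C_1=4C_0$ and $\delta_2=1/C_0$. Let $L$ be large; it is fixed in Step 3. Put $\delta_1=\delta_2e^{-CL}$, with $C$ from the last inequality of (12). Call $W$ *tuned* if
$$\delta_1\le|b|D(W)\le\delta_2.$$
By (12) we can take $\delta=\delta_1/C'$, with $C'$ independent of $L$, so that every prefix $W'$ of $WY_i$ has $|b|D(W')>\delta$ whenever $W$ is tuned.

Choose $N=O(L)$ large enough for Lemma 5, and such that
$$D(v)\le\min\Big(\frac14,\ \frac{c_0}{100C_1},\ \frac\delta{\delta_2}\Big)\quad\text{whenever }|v|=N.$$
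Put $\mathscr Q=\mathscr P_{ib}^N$. The number $b_0$ is chosen last.

**Step 1: local norms.** Let $V(\mathbf a)$ be the shortest prefix of $\mathbf a$ with $|b|D(V)\le\delta$. Define
$$H_f(\mathbf a)=\max\Big(\sup_{[V(\mathbf a)]}|f|,\ \sup_{u\text{ extending }V(\mathbf a)}\frac{\operatorname{osc}_{[u]}f}{C_1|b|D(u)}\Big),$$
where $u=V(\mathbf a)$ is allowed.

For $|v|=N$, the sequence $vV(\mathbf a)$ extends $V(v\mathbf a)$. Also, $p_v$ varies by a factor at most $e^{C/|b|}$ on $[V(\mathbf a)]$. So (14) gives, for $u$ extending $V(\mathbf a)$,
$$\operatorname{osc}_{[u]}\mathscr Qf\le e^{C/|b|}\big(C_0+\tfrac14C_1\big)|b|D(u)\,\mathscr P_0^NH_f(\mathbf a).$$
Thus the second entry of $H_{\mathscr Qf}$ is at most $\frac12e^{C/|b|}\mathscr P_0^NH_f$. The first entry is at most $e^{C/|b|}\mathscr P_0^NH_f$.

**Step 2: cancellation.** Let $W$ be tuned. Put $d=|b|D(W)$, so that $c_0d\le C_0d\le1$, and take $v_1,v_2$ from Lemma 5. Since $|b|D(v_iW)\le\delta$, the function $H_f$ has a constant value $H_i$ on $[v_iW]$, and
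$$\operatorname{osc}_{[v_iW]}f\le c_0dH_i/100.$$

If for some $i$ we have $|f|\le H_i/2$ at a point of $[v_iW]$, then $|f|\le3H_i/4$ on all of $[v_iW]$.

Otherwise, for both $i$, we have $|f|>H_i/2$ on $[v_iW]$, and the argument of $f$ varies there by at most $c_0d/10$. Consider the angle between the terms $v_1$ and $v_2$ of $\mathscr Qf$. By Lemma 5, between any point of $[WY_1]$ and any point of $[WY_2]$, it changes by an amount between $4c_0d/5$ and $6/5$. So on one of these two cylinders it stays at distance at least $c_0\delta_1/4$ from $2\pi\mathbb Z$.

The weights $p_{v_i}$ are bounded below, since there are finitely many up-paths of length $N$. In either case, therefore, there are an index $i$ and a path $Y\in\{Y_1,Y_2\}$ such that on $[WY]$
$$|\mathscr Qf(\mathbf a)|\le\sum_v\chi_vp_v(\mathbf a)H_f(v\mathbf a).$$
Here $\chi_{v_i}=1-\eta_0$, all other $\chi_v$ equal 1, and $\eta_0\in(0,\frac14]$ does not depend on $b$, $f$ or $W$. In the second case we take the index with the smaller $H_i$.

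For $\mathbf a\in[WY]$ we have $[V(\mathbf a)]\subset[WY]$, by the choice of $\delta$. So by Step 1 the same bound holds for $H_{\mathscr Qf}$, up to the factor $e^{C/|b|}$. Let $J_f$ be the union of the selected cylinders $[WY]$ over all tuned $W$. The Cauchy–Schwarz inequality gives, for some fixed $\eta>0$,
$$H_{\mathscr Qf}^2\le e^{C/|b|}(1-\eta1_{J_f})\,\mathscr P_0^N(H_f^2).$$
Iterating, with $J_i=J_{\mathscr Q^{i-1}f}$,
$$\int|\mathscr Q^qf|^2d\mu\le e^{Cq/|b|}\|f\|^2\int\prod_{i=1}^q\big(1-\eta1_{J_i}\circ\sigma^{iN}\big)\,d\mu.\tag{16}$$

**Step 3: recurrence.** For $k\in\{N,2N,\dots,qN\}$, let $j(k)$ be the first $j>k$ with $|b|D(a_{k+1}\cdots a_j)\le\delta_2$. Assume $q\ge C\log|b|$, so that $j(k)\le2qN$. Call $k$ *good* if $n(a_{j(k)})\le L$. In that case $a_{k+1}\cdots a_{j(k)}$ is tuned.

If $j(k)=j$, then by (12)
$$\delta_2<|b|D(a_{k+1}\cdots a_{j-1})\le\delta_2e^{Cn(a_j)}.$$
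By the first two inequalities of (12), at most $Cn(a_j)$ values of $k$ satisfy this. So the number of $k$ that are not good is at most $C\sum_{j\le2qN}\Xi_j$, where $\Xi_j=n(a_j)1_{n(a_j)>L}$.

The Gibbs property and the exponential tail give
$$\mathbb E(e^{c\,\Xi_j}\mid a_1,\dots,a_{j-1})\le1+Ce^{-cL}.$$
So the probability that fewer than $q/2$ values of $k$ are good is at most $\exp(-cq+CqNe^{-cL})$. These constants do not depend on $L$, and $N=O(L)$. Fix $L$ so that this probability is at most $e^{-cq/2}$.

Outside this event, the good $k$ give at least $q/(CL)$ distinct times $j(k)$. Whether $j$ is such a time is determined by $a_1,\dots,a_j$. Select such times greedily, at least $N_0$ apart. They are stopping times, and outside the exceptional event there are at least $c'q$ of them.

At a selected time $j$, take the smallest $k=iN$ with $j(k)=j$. With conditional probability at least some fixed $c''>0$, the next $N_0$ bridges form the path $Y$ selected for $a_{k+1}\cdots a_j$ in the definition of $J_i$. When this happens, the $i$-th factor in (16) equals $1-\eta$. Different selected times use different factors.

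Successive conditioning now bounds the last integral in (16) by $e^{-cq/2}+(1-\eta c'')^{\lfloor c'q\rfloor}$. Taking $b_0$ large, we obtain for all $n$
$$\|\mathscr P_{ib}^nf\|_{L^1(\mu)}\le C|b|^C\vartheta^n\|f\|.$$
The factor $|b|^C$ covers the range $n\le C\log|b|$.

**Step 4: return to $\mathcal B$.** We have $|\mathscr P_{ib}^{2n}f|\le\mathscr P_0^n|\mathscr P_{ib}^nf|$. Exponential convergence of $\mathscr P_0^n$, together with (15), turns the $L^1$ bound into a bound of the same form for $\|\mathscr P_{ib}^{2n}f\|_\infty$. A further use of (15) bounds $\|\mathscr P_{ib}^{3n}f\|$. ∎

**Corollary 7.** There are $\kappa>0$ and a neighbourhood $U$ of $0$ with the following properties.

- For $s\in U$, $\mathscr P_s^n=\lambda(s)^n\mathscr E_s+O(\vartheta^n)$. Here $\lambda$ and the rank-one projections $\mathscr E_s$ are holomorphic, $\lambda(0)=1$, $\lambda'(0)=-\bar r$, and $\mathscr E_0f=\int f\,d\mu$. Also $\lambda(s)\neq1$ for $s\ne0$.
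- For $s\notin U$ with $|\operatorname{Re}s|\le\kappa$, $\|\mathscr P_s^n\|\le C(1+|s|)^C\vartheta^n$.

*Proof.* By (15), exponential convergence in the supremum norm implies exponential convergence in $\mathcal B$. The first statement then follows by perturbing a simple isolated eigenvalue.

Next let $b\ne0$, and suppose that $e^{-ibr}$ is a constant times $g\circ\sigma/g$. In Lemma 5 we then have $e^{-ib\Delta(\mathbf a)}=g(v_2\mathbf a)/g(v_1\mathbf a)$. So $e^{-ib(\Delta(\mathbf a_1)-\Delta(\mathbf a_2))}\to1$ as $N\to\infty$. This contradicts Lemma 5 for a fixed $W$ with $D(W)$ small. Hence $\mathscr P_{ib}$ has spectral radius less than 1, and compactness handles bounded $\operatorname{Im}s$.

For large $|b|$, the function $\log\|\mathscr P_s^n\|$ is subharmonic on the disc $|s-ib|<h/4$. By (11) and (13) it is at most $\log|b|+Cn$ there. On the vertical diameter it is at most $C\log|b|-cn$, by Proposition 6. Seen from $ib+t$, the harmonic measure of that diameter in the half-disc tends to 1 as $t\to0$. The two-constants theorem gives the claim for $|t|\le\kappa$. ∎

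## 6. Proof of Theorem C

The support of $\mathsf m$ is identified in Section 7. We shrink $\kappa$ when needed.

### Counting

Let $m=\lfloor n/2\rfloor$, and choose $\mathbf a_v\in[v]$ for each $v$ with $|v|=m$. If a closed $u$ begins with $v$, then (13) gives $\alpha(u)=r_u(\mathbf a_v)+O(\theta^m)$. Hence
$$Z_n(s)=\sum_{|v|=m}\big(\mathscr L_s^{n-m}e^{-sr_v}\big)(\mathbf a_v)+O\big(|s|\theta^me^{nP(\operatorname{Re}s)}\big),$$
where $e^{-sr_v}$ is extended by zero to all of $X^+$. Also $\sum_v\|e^{-sr_v}\|\le C|s|e^{mP(\operatorname{Re}s)}$.

On a narrow strip $|\operatorname{Re}s-h|\le\kappa$, the pressure is as close to 0 as we wish. Since $\mathscr L_s$ is conjugate to $\mathscr P_{s-h}$, Corollary 7 gives $Z_n(s)=O(|s|^C\vartheta^n)$ in this strip, outside $h+U$.

Inside $h+U$, write $\lambda=\lambda(s-h)$, and write the leading projection of $\mathscr L_s$ as $f\mapsto\rho_s\,\mu_s(f)$. The main term of $Z_n(s)$ is $\lambda^{n-m}\sum_v\mu_s\big(e^{-sr_v}\rho_s(\mathbf a_v)\big)$. Replace the constant $\rho_s(\mathbf a_v)$ by the function $\rho_s(v\,\cdot)$, a change of norm $O(\theta^m)$. The main term becomes $\lambda^{n-m}\mu_s(\mathscr L_s^m\rho_s)=\lambda^n$. Thus $Z_n(s)=\lambda^n+O(\vartheta^n)$.

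Now consider $\zeta(s)=\prod(1-e^{-s\alpha(\gamma)})^{-1}$, over all closed orbits. It is the product of $\exp\sum Z_n(s)/n$ and a factor which, by (8), converges absolutely for $\operatorname{Re}s>h/2$. So on $\operatorname{Re}s>h-\kappa$ it is holomorphic and non-zero, except for a simple pole at $h$. By Cauchy's estimate, $\zeta'/\zeta=O(|s|^C)$ at infinity in a slightly smaller half-plane.

Part (1) follows by the usual contour argument (see [PS]). One integrates the Chebyshev function enough times for Perron's integral to converge absolutely, moves the contour past $h$, and removes the smoothing by finite differences and monotonicity.

### The measure

Extend $\mu$ to $X$. Put
$$\tau(\mathbf a,t)=(\sigma\mathbf a,\ t-r(\mathbf a)),\qquad\Psi(\mathbf a,t)=\Gamma(w(\mathbf a),z(\mathbf a),t)\in UM.$$
By (3), $\Psi\circ\tau=\Psi$, and $\Psi$ carries translation in $t$ to $\Phi$. By (10), $\tau$ generates a free and proper action of $\mathbb Z$.

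The function $r$ need not be positive, so we use $\chi(\mathbf a,t)=1_{t\ge0}-1_{t\ge r(\mathbf a)}$ in place of a fundamental domain. Telescoping and (10) give
$$\sum_{n\in\mathbb Z}\chi\circ\tau^n=1,\qquad\sum_{n\in\mathbb Z}|\chi\circ\tau^n|\le C.$$
Therefore $\bar r^{-1}\mu\times\mathrm{Leb}$ descends to a probability measure on $(X\times\mathbb R)/\tau$. Let $\mathsf m$ be its image under $\Psi$. Explicitly,
$$\int F\,d\mathsf m=\bar r^{-1}\iint\hat F\,d\mu\,dt,\qquad\hat F=\chi\cdot F\circ\Psi.$$

### Equidistribution

Let $\mathcal C\subset X$ be a cylinder. By perturbation of the leading eigenvalue, the pressure of $-sr+t1_{\mathcal C}$ is differentiable at $(h,0)$, with gradient $(-\bar r,\mu(\mathcal C))$.

Fix $\delta>0$ and put $A_\delta=\mu(\mathcal C)/\bar r-\delta$. For small $t>0$, the potential
$$-(h-t\delta/2)\,r-t(1_{\mathcal C}-A_\delta r)$$
has pressure $-t\delta\bar r/2+o(t)<0$. So the closed orbits whose symbolic orbit visits $\mathcal C$ at most $A_\delta\,\alpha(\gamma)$ times per period have growth rate less than $h$. By (8), so do the orbits with no cut.

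Let $\mathsf m_T$ be the average in part (2). Its coded part lifts to a measure $\mu_T\times\mathrm{Leb}$ on $X\times\mathbb R$. By part (1) and the previous paragraph, $\liminf\mu_T(\mathcal C)\ge\mu(\mathcal C)/\bar r$. Open subsets of $X$ are disjoint unions of cylinders. Hence $\liminf\mathsf m_T(O)\ge\mathsf m(O)$ for every open $O\subset UM$. These are probability measures, so part (2) follows.

### Mixing

For functions on $X\times\mathbb R$ put
$$I_T(f,g)=\sum_{n\in\mathbb Z}\iint f(\mathbf a,t)\,g\big(\tau^n(\mathbf a,t+T)\big)\,d\mu\,dt.$$
Then $\int F_1\cdot F_2\circ\Phi_T\,d\mathsf m=\bar r^{-1}I_T(\hat F_1,\hat F_2)$. Normalize $\|F_i\|_{C^1}\le1$. Below, multiplicative constants may depend on $K$, but constants in exponents do not.

*Approximation.* Let $k\le T/8$ be a large integer, and let $\delta>0$ be small and fixed. Construct $f,g$ from $\hat F_1,\hat F_2$ in three steps:

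1. Freeze $\mathbf a$ at one point of each cylinder determined by $a_{-k+1},\dots,a_k$.
2. Truncate to $|t|\le\delta k$.
3. Mollify in $t$ at scale $e^{-k}$.

Freezing changes $r,w,z$ by $O(\theta^k)$. By (7) it changes $F_i\circ\Psi$ by $O(e^{C\delta k}\theta^k)$ for $|t|\le\delta k$. Truncation costs $O(e^{-ck})$ in $L^1$, by the exponential tail of $r$. Mollification costs $O(ke^{-k})$, since the variation in $t$ is $O(k)$. So the total $L^1$ errors are $O(e^{-ck})$.

We have $\sum_n|f\circ\tau^n|\le Ck$ by (10), and $\sum_n|\hat F_2\circ\tau^n|\le C$. Hence
$$|I_T(\hat F_1,\hat F_2)-I_T(f,g)|\le Ce^{-ck}.\tag{17}$$

*Terms with $n<2k$.* For large $T$, such a term of $I_T(f,g)$ is supported where $n>0$ and $S_nr\ge T/2$. Since $\int e^{\kappa S_nr}d\mu\le C^n$, these terms total $O(e^{Ck-\kappa T/2})$.

*Terms with $n\ge2k$.* Call their sum $I_T^+$. Put $f_s(\mathbf a)=\int e^{-st}f(\sigma^k\mathbf a,t)\,dt$, and define $g_s$ in the same way. These functions depend only on $a_1,\dots,a_{2k}$. For $|\operatorname{Re}s|\le\kappa$ and each fixed $j$, integration by parts bounds them by $e^{C_jk}(1+|s|)^{-j}$.

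Invariance of $\mu$ gives, for $0<\operatorname{Re}s\le\kappa$,
$$\int_{\mathbb R}e^{-sT}I_T^+\,dT=\int g_s\,e^{-sS_kr}\,(1-\mathscr P_s)^{-1}\mathscr P_s^k\mathscr P_0^kf_{-s}\,d\mu.$$
Since $f_{-s}$ depends on only $2k$ coordinates, (11) and (13) give
$$\|\mathscr P_s^k\mathscr P_0^kf_{-s}\|\le(1+|s|)e^{Ck}\|f_{-s}\|_\infty.$$

By Corollary 7, the transform extends meromorphically to $|\operatorname{Re}s|\le\kappa$. Its only possible pole is at 0, with residue $\bar r^{-1}\iint f\iint g$. Away from 0 it is $O(e^{Ck}(1+|s|)^{-2})$. Invert the transform and move the contour to $\operatorname{Re}s=-\kappa$. Adding the terms with $n<2k$, we get
$$I_T(f,g)=\bar r^{-1}\iint f\iint g+O(e^{Ck-\kappa T/2}).$$
Take $k$ to be a small multiple of $T$ and use (17). This proves part (3). ∎

## 7. The non-wandering set

We show that $\operatorname{supp}\mathsf m=\mathcal N$ and prove Theorem B. Density of closed orbits and topological mixing then follow from C(2) and C(3).

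Poincaré recurrence gives $\operatorname{supp}\mathsf m\subset\mathcal N$. Since $\mu$ has full support, $\operatorname{supp}\mathsf m$ contains the image of $\Psi$. Without parabolics every closed orbit lies in this image, and closed orbits are dense in $\mathcal N$ by [GL]. So assume from now on that $\Gamma$ contains a parabolic $p$.

**Upper bound for $\mathcal N$.** If $\Gamma kA$ is non-wandering, there are elements $\gamma_n=k_na_{\ell_n+\varepsilon t_n}k_n'^{-1}\in\Gamma$ with $k_n,k_n'\to k$ and $t_n\to+\infty$. By Lemma 2, $\ell_n\to+\infty$. For $o\in\mathbb H^2$, the points $\gamma_no$ and $\gamma_n^{-1}o$ therefore converge to the real parts of $k\cdot0$ and $k\cdot\frac\pi2$. So both lie in $\Lambda$. Thus $\mathcal N$ is contained in the set described in B(1).

**Lemma 8.** For every hyperbolic $\gamma\in\Gamma$, the closure of $\Gamma z_\gamma$ contains $\Lambda+\varepsilon\mathbb R$.

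*Proof.* By (4), $\operatorname{tr}p=2+\varepsilon\varkappa$ with $\varkappa\ne0$. Write $p=\frac12(\operatorname{tr}p)(1+Z)$ with $Z$ traceless. Then $\det p=1$ gives $Z^2=\varepsilon\varkappa$. So for all $n\in\mathbb Z$,
$$(1+Z)^n=\Big(1+\varepsilon\varkappa\tbinom n2\Big)+\Big(n+\varepsilon\varkappa\tbinom n3\Big)Z.$$

Write $z_\gamma=x_\gamma+\varepsilon\xi_\gamma$ and $f=e(z_\gamma)$. Since $p_0$ does not fix $x_\gamma$, the vectors $Zf$ and $f$ form a basis of $\mathbb D^2$. For $n\ne0$, the point $p^nz_\gamma$ is the line spanned by
$$Zf+\Big(\frac1n+\varepsilon\varkappa\,\frac{n^2-1}{3n}\Big)f.$$
Thus $p^nz_\gamma=x_n+\varepsilon(\varkappa'n+O(1))$ with $\varkappa'\ne0$. As $|n|\to\infty$, $x_n$ tends to the fixed point $x_p$ of $p_0$.

The point $x_p$ is not the repelling point of $\gamma$. So $\gamma^j(x+\varepsilon0)\to z_\gamma$ uniformly for $x$ near $x_p$, and $d_j=(\gamma_0^j)'(x_p)\to0$. Moreover $(\gamma_0^j)'(x)/d_j\to1$ as $x\to x_p$, uniformly in $j\ge0$.

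Given $\xi\ne0$, put $n_j=\lfloor\xi/(\varkappa'd_j)\rfloor$. By (2),
$$\gamma^jp^{n_j}z_\gamma\longrightarrow z_\gamma+\varepsilon\xi.$$
So the orbit closure contains $x_\gamma+\varepsilon\mathbb R$. It is $\Gamma$-invariant, and $\Gamma_0x_\gamma$ is dense in $\Lambda$. ∎

**Lower bound for the support.** Let $\gamma$ be given by a closed up-path, and let $g\in\Gamma$. In the Cayley tree, the ends $\gamma^{-\infty}$ and $g\gamma^{+\infty}$ are distinct, because in a free group no positive power of $\gamma$ is conjugate to a negative power. The word joining them is eventually periodic, with period $\gamma$, in both directions.

All but finitely many of its edges are up. So it has cuts arbitrarily far out on both sides, and a shift of it lies in $X$. By equivariance of $w$ and $z$, the flow line $(z_{\gamma^{-1}},gz_\gamma)$ projects into $\operatorname{supp}\mathsf m$.

The same therefore holds for every pair in $\Gamma z_{\gamma^{-1}}\times\Gamma z_\gamma$. By Lemma 8, it holds for every transverse pair in $(\Lambda+\varepsilon\mathbb R)^2$. With the upper bound, this proves $\operatorname{supp}\mathsf m=\mathcal N$ and B(1).

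**Proof of B(2).** Let $\Gamma kA$ lie on the closed orbit of $\gamma$. By B(1), the points $\Gamma k\,n_{\varepsilon\xi}A$ of its leaf $\mathcal L^+$ belong to $\mathcal N$. By (5), flowing for time $j\alpha(\gamma)$ multiplies $\xi$ by $e^{-j\ell(\gamma)}$.

Their exponential rate of approach to the closed orbit is thus exactly $\ell(\gamma)/\alpha(\gamma)$, in any locally bi-Lipschitz distance. Uniform contraction would bound these ratios below by a positive constant. This contradicts Proposition 4(iii). ∎
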